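\documentclass{article}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\ArcCh}{\operatorname{ArcCh}}
\newcommand{\ArcTh}{\operatorname{ArcTh}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Exact redshift and optical horizon for accelerated observers in a plane-symmetric Born-Infeld field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the redshift of light exchanged by two uniformly accelerated (Rindler) observers in an arbitrary plane-symmetric solution of Born-Infeld (BI) electrodynamics. The field may be inhomogeneous and time dependent, with electric and magnetic parts of any orientation and strength, and the light may have finite amplitude. The result is exact. The gravitational redshift is multiplied by a factor that depends only on the velocities of light measured at the two ends, and by a factor fixed by the energy and momentum that the pulse has crossed. For a uniform background the formula extends the known first order correction to all orders and all times, and shows that the link between the observers is lost after a finite time. We also solve for the plane-symmetric backgrounds that are stationary in the Rindler frame, where the BI contribution to the redshift vanishes. Those containing both ascending and descending waves end at a singular plane. Those containing only a descending wave have an optical horizon above the Rindler horizon, whose surface gravity equals the acceleration of the frame for every field strength.
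\end{abstract}

PACS: 03.50.De, 03.30.+p, 41.20.Jb, 04.70.-s

\section{Introduction}
\label{sec:intro}

The superposition principle of Maxwell's theory is expected to fail in very intense fields. In quantum electrodynamics the failure is caused by vacuum polarization, which for slowly varying fields is described by the Euler-Heisenberg Lagrangian \cite{EH}. Born and Infeld (BI) had earlier proposed a classical nonlinear theory that gives a point charge a finite energy \cite{BI}. With $c=1$, and normalized to approach $(E^2-B^2)/2$ in weak fields, its Lagrangian is
\begin{equation}
\mathcal{L}_{\rm BI}=b^2(1-R),\qquad R=\sqrt{1+\frac{B^2-E^2}{b^2}-\sigma^2},\qquad \sigma=\frac{\vec E\cdot\vec B}{b^2},
\label{Lag}
\end{equation}
where the parameter $b$ sets the scale of the nonlinearity. The theory has no birefringence \cite{Boillat,Plebanski}. Nonlinear effects of this kind are the subject of experiments on light-by-light scattering \cite{Atlas} and of proposals for interferometric measurements \cite{Perlick}.

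One such effect is that a background field reduces the velocity of light. For inertial observers in a uniform BI background this is well understood \cite{Boillat,Birula,Aiello}. Recent work compares several nonlinear theories \cite{Comparative}, studies phase and group velocities in combined electric and magnetic fields \cite{Exploring}, and examines vacuum Cherenkov radiation \cite{Cherenkov}.

Less is known for accelerated observers, who by the equivalence principle model observers at rest in a uniform gravitational field. Their redshift in vacuum is discussed in \cite{Formiga}, and the BI field of an accelerated charge in \cite{Penafiel}. The closest work to ours is that of Guzman-Herrera and Breton \cite{GB}. They took a background that is uniform in the laboratory and either purely magnetic or purely electric, and found the phase velocity in the Rindler frame for three directions of propagation. For the magnetic background they also found the redshift $z_R$ between an emitter and a receiver with proper accelerations $a_e$ and $a_r$ along $\hat z$,
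\begin{equation}
1+z_R\approx\frac{a_e}{a_r}\left(1+\frac{a_e^2-a_r^2}{2a_r^2}\,\frac{B_x^2}{b^2}\right).
\label{GBresult}
\end{equation}
This expression holds for weak pulses, to first order in $B^2/b^2$ and for short times. We know of no later improvement of it.

In this paper we remove these restrictions, together with the uniformity of the background. For every solution of the BI equations that depends only on $t$ and $z$ we show that
\begin{equation}
1+z_R=\frac{a_e}{a_r}\;\frac{\Gamma_e}{\Gamma_r}\;\frac{1}{1-a_eQ_e/2K},\qquad
\Gamma=\frac{v_\up(1+v_\dn)}{v_\up+v_\dn}.
\label{main}
\end{equation}
Here $v_\up$ and $v_\dn$ are the upward and downward velocities of light measured by each observer, and $Q_e$ is the energy minus the vertical momentum, per unit area, that the pulse crosses on its way. The constant $K$ equals $b^2$ when there is no vertical field. We then solve for the plane-symmetric backgrounds that are stationary in the Rindler frame. These are the ones that represent a steady field in a gravitational environment, and they behave very differently from the uniform ones.

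Our method relies on known properties of BI plane waves. Their collision was solved by Barbashov and Chernikov \cite{BC}, and the one-dimensional equations become linear in coordinates built from the energy and momentum densities \cite{Brenier,Peng}. The same coordinates, and a time delay proportional to the energy, are familiar from $T\bar T$ deformations \cite{DFG,CINT,CNT}. We rederive this structure in a form adapted to boosts. Horizons of the optical metric produced by an electric field are known for probe branes in anti-de Sitter space \cite{KOB,KST}. What we believe to be new is the law (\ref{main}) with its consequences, and the classification of the stationary Rindler backgrounds with their horizons.

The paper is organized as follows. Section \ref{sec:metric} recalls the optical metric of a general BI field, and Section \ref{sec:rindler} gives the phase velocity in the Rindler frame for any direction. Section \ref{sec:plane} describes the wavefronts and waves of a plane-symmetric field. The stationary backgrounds are found in Section \ref{sec:stationary}. In Section \ref{sec:redshift} we derive Eq.~(\ref{main}) and evaluate it in three situations. Section \ref{sec:concl} contains the conclusions.

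\section{Optical metric and phase velocity in a general BI field}
\label{sec:metric}

The BI field equations are
\begin{equation}
\partial_t\vec B=-\nabla\times\vec E,\qquad \partial_t\vec D=\nabla\times\vec H,\qquad \nabla\cdot\vec B=\nabla\cdot\vec D=0,
\label{fieldeq}
\end{equation}
with $\vec D=(\vec E+\sigma\vec B)/R$ and $\vec H=(\vec B-\sigma\vec E)/R$. We consider continuously differentiable fields with $R>0$.

Two standard facts will be used \cite{Boillat,Birula,GH}. The first is that the wavefronts of both polarizations satisfy $g_{\rm eff}^{\mu\nu}k_\mu k_\nu=0$, where
\begin{equation}
g_{\rm eff}^{\mu\nu}=(b^2+B^2-E^2)\,\eta^{\mu\nu}+F^{\mu}{}_{\alpha}F^{\alpha\nu}
\end{equation}
is the effective optical metric and $\eta^{\mu\nu}={\rm diag}[+1,-1,-1,-1]$. Its components are
\begin{equation}
\begin{gathered}
g_{\rm eff}^{tt}=b^2+B^2,\qquad g_{\rm eff}^{ti}=(\vec E\times\vec B)_i,\\
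g_{\rm eff}^{ij}=-(b^2-E^2)\delta_{ij}-E_iE_j-B_iB_j .
\end{gathered}
\label{geff}
\end{equation}
The second is that this metric is proportional to the energy-momentum tensor $T^{\mu\nu}$ shifted by a constant. Every solution of (\ref{fieldeq}) therefore satisfies
\begin{equation}
\Theta^{\mu\nu}\equiv T^{\mu\nu}+b^2\eta^{\mu\nu}=\frac{g_{\rm eff}^{\mu\nu}}{R},\qquad \partial_\mu\Theta^{\mu\nu}=0 .
\label{Theta}
\end{equation}

Let $\vec n$ be a unit vector and write $E_n=\vec n\cdot\vec E$, and similarly for the other fields. For $k_\mu\propto(v,-\vec n)$ the dispersion relation reads
\begin{equation}
(b^2+B^2)v^2-2v\,\vec n\cdot(\vec E\times\vec B)-(b^2-E^2+E_n^2+B_n^2)=0 .
\end{equation}
Writing $[\vec n\cdot(\vec E\times\vec B)]^2$ as the Gram determinant of $\vec n,\vec E,\vec B$, the discriminant becomes
\begin{multline}
[\vec n\cdot(\vec E\times\vec B)]^2+(b^2+B^2)(b^2-E^2+E_n^2+B_n^2)\\
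=b^2\left[R^2(b^2+B_n^2)+(E_n+\sigma B_n)^2\right].
\label{disc}
\end{multline}
This is a polynomial identity in $\vec E$ and $\vec B$. Its right side is positive, so the optical metric is Lorentzian and $dt$ is timelike for it. The phase velocity in the direction $\vec n$ takes the known form \cite{Birula,Brenier}
\begin{equation}
v_{\rm ph}(\vec n)=\frac{\vec n\cdot(\vec E\times\vec B)+bR\sqrt{b^2+B_n^2+D_n^2}}{b^2+B^2},
\label{vph}
\end{equation}
and the other root is $-v_{\rm ph}(-\vec n)$.

\section{The Rindler frame}
\label{sec:rindler}

We write $\Sh$, $\Ch$ and $\Th$ for the hyperbolic functions. A frame with acceleration $a\hat z$ has coordinates $(T,Z)$ defined by
\begin{equation}
t=\rho\Sh\theta,\qquad z=\rho\Ch\theta,\qquad \theta=aT,\qquad \rho=Z+\frac1a ,
\end{equation}
so that $ds^2=\rho^2d\theta^2-d\rho^2-dx^2-dy^2$. The observer at fixed $\rho>0$ has proper acceleration $1/\rho$, proper time $d\tau=\rho\,d\theta$, and rapidity $\theta$ with respect to the laboratory. We call $\hat z$ the upward direction. The null coordinates are
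\begin{equation}
x^\pm=t\pm z=\pm\rho e^{\pm\theta},\qquad dx^\pm=e^{\pm\theta}(\rho\,d\theta\pm d\rho).
\label{null}
\end{equation}
The frame covers the wedge $x^-<0<x^+$, and its future horizon is $x^-=0$.

It is convenient to split the horizontal field into
\begin{equation}
\vec f_\pm=\tfrac12\left(\vec E_\perp\pm\hat z\times\vec B\right).
\end{equation}
In Maxwell's theory $\vec f_+$ is the descending wave and $\vec f_-$ the ascending one. A tilde will denote a quantity measured by the local Rindler observer. The Lorentz transformation of the fields is then
\begin{equation}
\tilde E_z=E_z,\qquad \tilde B_z=B_z,\qquad \tilde f_\pm=e^{\pm\theta}f_\pm ,
\label{boost}
\end{equation}
and $R$ and $\sigma$ are invariant.

Since $g_{\rm eff}^{\mu\nu}$ is a tensor, the phase velocity measured by this observer is Eq.~(\ref{vph}) evaluated on the fields (\ref{boost}), for any field and any direction. The coordinate velocity used in \cite{GB} is $1+aZ$ times the measured one. For example, with $\vec E=0$ and $\vec B=B_x\hat x+B_z\hat z$ we get
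\begin{equation}
v_{\rm ph}(\hat x)=\frac{B_xB_z\Sh\theta+\sqrt{(b^2+B^2)(b^2+B_x^2\Ch^2\theta)}}{b^2+B^2+B_x^2\Sh^2\theta},
\end{equation}
as in \cite{GB}. The other exact velocities of that paper follow in the same way.

Note that a field that is uniform in the laboratory is not steady in the Rindler frame, unless it is vertical. In the language of the equivalence principle it is in free fall.

\section{Light propagating through a plane-symmetric BI field}
\label{sec:plane}

From now on the total field, background plus light, depends only on $t$ and $z$ and is defined in a simply connected region. Eqs.~(\ref{fieldeq}) then imply that $B_z$ and $D_z$ are constant, and so are
\begin{equation}
\beta=b^2+B_z^2,\qquad K=b\sqrt{b^2+B_z^2+D_z^2}.
\end{equation}
We identify horizontal vectors with complex numbers, so that $\hat z\times$ is multiplication by $i$, and denote complex conjugation by a bar. We define real $s$ and $m$ by $\bar f_+f_-=s+im$. Then
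\begin{equation}
E_\perp=f_++f_-,\quad iB_\perp=f_+-f_-,\quad B_\perp^2-E_\perp^2=-4s,\quad b^2\sigma=E_zB_z-2m .
\label{dict}
\end{equation}

\subsection{The wavefronts}

In null coordinates Eq.~(\ref{geff}) gives $g_{\rm eff}^{\mp\mp}=4|f_\pm|^2$ and $g_{\rm eff}^{+-}=2(\beta-2s)$. With $X=KR$, the identity (\ref{disc}) for $\vec n=\hat z$ becomes
\begin{equation}
X^2=(\beta-2s)^2-4|f_+f_-|^2=\beta^2-4\beta s-4m^2 .
\label{X}
\end{equation}
The condition $R>0$ implies $b^2+B^2-E^2>0$, hence $4s<\beta$ and $\beta-2s>0$. We may therefore define
\begin{equation}
N=X+\beta-2s>0,\qquad p_\pm=\frac{2|f_\pm|^2}{N},\qquad M=\frac{N}{2X}.
\label{pM}
\end{equation}
By (\ref{X}), $p_+p_-=(\beta-2s-X)/N$, so that
\begin{equation}
p_+p_-<1,\qquad M=\frac{1}{1-p_+p_-}.
\end{equation}
In these variables the tensor (\ref{Theta}) is
\begin{equation}
\Theta^{\mp\mp}=4KMp_\pm,\qquad \Theta^{+-}=2K(2M-1).
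\label{Thetanull}
\end{equation}

Because $K$ is constant, the conservation of energy and vertical momentum reads $\partial_\pm M+\partial_\mp(Mp_\pm)=0$. This says that the one-forms
\begin{equation}
\vartheta^\mp=M\,(dx^\mp-p_\pm\,dx^\pm)
\label{forms}
\end{equation}
are closed, so $\vartheta^\pm=dU^\pm$ for two functions $U^\pm$. Contracting with (\ref{Thetanull}) we find
\begin{align}
\Theta^{\mu\nu}\partial_\mu U^\mp\partial_\nu U^\mp&=4KM^2p_\pm\left[1-M(1-p_+p_-)\right]=0,\label{eik}\\
\Theta^{\mu\nu}\partial_\mu U^\mp\partial_\nu t&=KM(1+p_\pm)>0 .\label{future}
\end{align}
By (\ref{eik}) the level surfaces of $U^-$ and $U^+$ are wavefronts, which we call ascending and descending, respectively. By (\ref{future}) the null covectors $dU^\pm$ lie in the same half of the optical cone as $dt$. Hence neither function can decrease along a light signal, whatever its direction.

\subsection{Waves of finite amplitude}

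We next check that $U^\pm$ are also the phases of waves of arbitrary amplitude. The horizontal components of (\ref{fieldeq}) state that the following complex one-forms are closed:
\begin{align}
\omega_1&=E_\perp dt+iB_\perp dz=f_+dx^++f_-dx^-,\\
\omega_2&=iH_\perp dt+D_\perp dz=\frac{(1-i\sigma)f_+dx^+-(1+i\sigma)f_-dx^-}{R}.
\end{align}
Introduce the constant $\gamma=(K-iD_zB_z)/\beta$. From $RD_z=E_z+\sigma B_z$ and (\ref{dict}) we have $RD_zB_z=\beta\sigma+2m$, and then
\begin{equation}
\beta R\,(\gamma\omega_1-\omega_2)=(X-\beta-2im)f_+dx^++(X+\beta-2im)f_-dx^- .
\label{comb}
\end{equation}
We now use the identity
\begin{equation}
N(X-\beta-2im)=-2(s+im)(X+\beta-2im),
\label{ident}
\end{equation}
whose imaginary part holds trivially and whose real part is Eq.~(\ref{X}). It shows that the coefficient of $dx^+$ in (\ref{comb}) is $-p_+$ times that of $dx^-$. The combination $\bar\gamma\omega_1+\omega_2$ is treated in the same way, with the complex conjugate of (\ref{ident}). The result is
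\begin{equation}
\gamma\omega_1-\omega_2=\frac{2K}{\beta}\,\Phi_-\vartheta^-,\qquad
\bar\gamma\omega_1+\omega_2=\frac{2K}{\beta}\,\Phi_+\vartheta^+,
\label{Riemann}
\end{equation}
where
\begin{equation}
\Phi_\pm=\frac{X+\beta\pm2im}{N}\,f_\pm,\qquad |\Phi_\pm|^2=\beta p_\pm .
\label{Phi}
\end{equation}
The last equality follows from $(X+\beta)^2+4m^2=2\beta N$, which is again Eq.~(\ref{X}).

Since $\gamma+\bar\gamma=2K/\beta\ne0$, the field equations are equivalent to
\begin{equation}
d(\Phi_+\vartheta^+)=d(\Phi_-\vartheta^-)=0 .
\label{closed}
\end{equation}
With $\vartheta^\pm=dU^\pm$ this means that $\Phi_-$ is constant on each ascending front and $\Phi_+$ on each descending front. Thus $\Phi_-(U^-)$ is the waveform of the ascending light, and it is transported without change. It coincides with $E_\perp$ wherever $f_+=0$.

We shall also need the converse: given $B_z$ and $D_z$, every pair $\Phi_\pm$ with $|\Phi_+\Phi_-|<\beta$ comes from exactly one field with $R>0$. Put $\zeta=\bar\Phi_+\Phi_-/\beta$, so that $M=1/(1-|\zeta|^2)$. Adding the two Eqs.~(\ref{Riemann}) gives $\omega_1=\Phi_+\vartheta^++\Phi_-\vartheta^-$, which forces
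\begin{equation}
f_+=M\Phi_+(1-\zeta),\qquad f_-=M\Phi_-(1-\bar\zeta).
\label{inverse}
\end{equation}
For these $f_\pm$, and with $X=M\beta|1-\zeta|^2>0$, direct substitution gives
\[
m=M\beta\,{\rm Im}\,\zeta,\qquad \beta-2s=M(1+|\zeta|^2)X,\qquad |f_+f_-|=M|\zeta|X .
\]
So $X$ is the positive root of (\ref{X}), and we must take $R=X/K$. The relation $RD_z=E_z+\sigma B_z$ then fixes $E_z=(b^2RD_z+2mB_z)/\beta$, and the identity (\ref{disc}) shows that this $R$ agrees with (\ref{Lag}). Finally $N=2MX$ and $X+\beta-2im=2M\beta(1-\zeta)$, so Eq.~(\ref{Phi}) returns the original $\Phi_\pm$.

\subsection{The phase velocities in the Rindler frame}

Under (\ref{boost}) the quantities $s$, $m$, $X$, $N$ and $M$ are invariant, while $\tilde\Phi_\pm=e^{\pm\theta}\Phi_\pm$ and $\tilde p_\pm=e^{\pm2\theta}p_\pm$. Substituting (\ref{null}) in (\ref{forms}),
\begin{equation}
\vartheta^\mp=Me^{\mp\theta}\left[\rho\,(1-\tilde p_\pm)\,d\theta\mp(1+\tilde p_\pm)\,d\rho\right].
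\label{formsR}
\end{equation}
The measured velocities of the ascending and descending fronts, each counted positive in its own direction, are therefore
\begin{equation}
v_\up=\frac{1-p_+e^{2aT}}{1+p_+e^{2aT}},\qquad v_\dn=\frac{1-p_-e^{-2aT}}{1+p_-e^{-2aT}} .
\label{vud}
\end{equation}
In the limit $b\to\infty$ we have $p_\pm\to0$ and both velocities are $1$. When $\tilde p_+>1$ the observer moves upward faster than the ascending light.

From (\ref{Thetanull}) and (\ref{vud}) we obtain two relations for later use,
\begin{align}
\Gamma\equiv\frac{v_\up(1+v_\dn)}{v_\up+v_\dn}&=M(1-\tilde p_+),\label{Gamma}\\
\tilde T^{tt}+b^2&=KM(1+\tilde p_+)(1+\tilde p_-)=\frac{2K}{v_\up+v_\dn}.\label{energy}
\end{align}

\section{Light propagating through a BI background that is stationary in the Rindler frame}
\label{sec:stationary}

We call a plane-symmetric background stationary if the fields measured by the Rindler observers depend only on $\rho$. By (\ref{formsR}), each form $\Phi_\pm\vartheta^\pm$ is then a combination of $d\theta$ and $d\rho$ with coefficients that depend only on $\rho$. Such a form is closed exactly when the coefficient of $d\theta$ is constant. The field equations (\ref{closed}) thus reduce to the algebraic conditions
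\begin{equation}
\rho\,\frac{1-\tilde p_\mp}{1-\tilde p_+\tilde p_-}\,\tilde\Phi_\pm=\sqrt\beta\,C_\pm ,
\label{stat}
\end{equation}
with two complex constants $C_\pm$. We write $\ell_\pm=|C_\pm|$, which are lengths.

Suppose first that $C_+=C_-=0$. If one of the $\tilde\Phi_\pm$ were nonzero, the two equations would give $\tilde p_+=\tilde p_-=1$, which contradicts $p_+p_-<1$. So the field is vertical and uniform, and $v_\up=v_\dn=1$. Two cases remain.

\subsection{Both waves present. The singular plane}

Let $\ell_+\ell_-\ne0$, and put $y_\pm=\sqrt{\tilde p_\pm}$ and $L_\pm=\ell_+\pm\ell_-$. The modulus of (\ref{stat}) is
\begin{equation}
\frac{y_\pm\,|1-y_\mp^2|}{1-y_+^2y_-^2}=\frac{\ell_\pm}{\rho}.
\label{ymod}
\end{equation}
Neither $y_+$ nor $y_-$ can equal $0$ or $1$, and at most one of them exceeds $1$.

If $y_+>1$, subtracting the two equations gives $(y_++y_-)/(1+y_+y_-)=L_-/\rho$. The left side exceeds $1$, because $(1-y_+)(1-y_-)<0$, and so $\rho<L_-$. In the same way $y_->1$ requires $\rho<-L_-$.

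If both are smaller than $1$, the sum and the difference of the two equations are
\begin{equation}
\frac{y_+\pm y_-}{1\pm y_+y_-}=\frac{L_\pm}{\rho},
\end{equation}
that is, $\ArcTh y_+\pm\ArcTh y_-=\ArcTh(L_\pm/\rho)$. This system has a solution with $0<y_\pm<1$ if and only if $\rho>L_+$, and the solution is unique. The field is given by $\tilde\Phi_\pm=\sqrt\beta\,y_\pm C_\pm/\ell_\pm$ and Eq.~(\ref{inverse}).

It follows that no field with these constants exists in the band $|L_-|\le\rho\le L_+$. Above the band, $1/v_\up=\Ch(2\ArcTh y_+)$ and $1/v_\dn=\Ch(2\ArcTh y_-)$, which gives
\begin{equation}
v_\up=\frac{\sqrt{(\rho^2-L_+^2)(\rho^2-L_-^2)}}{\rho^2+L_+L_-},\qquad
v_\dn=\frac{\sqrt{(\rho^2-L_+^2)(\rho^2-L_-^2)}}{\rho^2-L_+L_-}.
\label{vstat}
\end{equation}
Both velocities vanish like $(\rho-L_+)^{1/2}$ as $\rho\to L_+$, so by (\ref{energy}) the energy density diverges there. The travel time $\int d\rho/(a\rho v_\up)$ converges at $\rho=L_+$, so this singular plane is visible from above.

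The simplest example is a static horizontal magnetic field, for which $\ell_+=\ell_-=L/2$ and
\begin{equation}
\tilde H=\frac{bL}{\rho},\qquad \tilde B=\frac{bL}{\sqrt{\rho^2-L^2}},\qquad v_\up=v_\dn=\sqrt{1-\frac{L^2}{\rho^2}} .
\end{equation}
This is the steady counterpart of the magnetic background of \cite{GB}. In the linear limit, $b\to\infty$ with $bL$ fixed, the singular plane recedes to the Rindler horizon.

\subsection{One wave present. The optical horizon}

Now let $C_-=0$ and $\ell\equiv\ell_+\ne0$. At a point where $\tilde\Phi_-\neq0$, the lower equation in (\ref{stat}) gives $\tilde p_+=1$, and then the upper one gives $\rho=\ell$. By continuity $\tilde\Phi_-$ vanishes everywhere. Hence $M=1$ and
\begin{equation}
f_-=0,\qquad f_+=\frac{\sqrt\beta\,C_+}{x^+},\qquad v_\up=\frac{\rho^2-\ell^2}{\rho^2+\ell^2},\qquad v_\dn=1 .
\label{inflow}
\end{equation}
This solution is smooth for all $x^+>0$, which includes the whole wedge and its future horizon. The case $C_+=0$ is its time reverse, for which $f_-\propto1/x^-$ diverges on the future horizon.

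We have now listed all the stationary solutions that extend to large $\rho$. In particular, \emph{the fields (\ref{inflow}) are the only stationary plane-symmetric BI backgrounds with a horizontal component that are regular in the wedge and on its future horizon}. They describe a steady downward flow of energy, $\tilde T^{tz}=-K\ell^2/\rho^2$.

For these fields $p_+=(\ell/x^+)^2$, and (\ref{forms}) integrates to
\begin{equation}
U^-=x^-+\frac{\ell^2}{x^+}=-\left(\rho-\frac{\ell^2}{\rho}\right)e^{-aT}.
\label{Uinflow}
\end{equation}
This function is negative exactly in the region $\rho>\ell$ of the wedge, and by (\ref{future}) it cannot decrease along a light signal. So no light of any direction or polarization can pass from $\rho\le\ell$ to $\rho>\ell$. On the other hand, every front with $U^-<0$ rises to arbitrarily large $\rho$. The plane $\rho=\ell$ is therefore an event horizon for light, although it lies above the Rindler horizon. It is located where the measured horizontal field reaches the value $|\tilde E_\perp|=\sqrt{b^2+B_z^2}$.

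The surface gravity $\kappa$ of such a horizon is the rate at which ascending fronts peel away from it \cite{BLV}. Along these fronts $d\rho/dT=a\rho v_\up$, and so
\begin{equation}
\kappa=\frac{d}{d\rho}\left(a\rho\,\frac{\rho^2-\ell^2}{\rho^2+\ell^2}\right)\bigg|_{\rho=\ell}=a .
\label{kappa}
\end{equation}
The nonlinearity displaces the horizon, but its surface gravity does not depend on $b$, $\ell$, $B_z$ or $D_z$. The associated temperature $\kappa/2\pi$ is the Unruh temperature \cite{Unruh}. This differs from the probe branes of \cite{KST}, where the temperature of the optical horizon depends on the electric field.

\section{The redshift of light pulses in the Rindler frame}
\label{sec:redshift}

Let the emitter and the receiver be the Rindler observers at $\rho_e=1/a_e$ and $\rho_r=1/a_r$. We write $\Lambda=a_e/a_r$, which is the value of $1+z_R$ in vacuum. Consider an ascending front that passes the emitter at $\theta_e$ and later the receiver at $\theta_r$. The redshift is the ratio of the proper times between neighbouring fronts,
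\begin{equation}
1+z_R=\frac{d\tau_r}{d\tau_e}=\frac{(dU^-/d\tau)_e}{(dU^-/d\tau)_r}.
\end{equation}
Since the waveform $\Phi_-$ is constant on each front, this ratio also describes the stretching of a wave of finite amplitude. A negative value means that the fronts arrive in reversed order.

By (\ref{formsR}) and (\ref{Gamma}), $dU^-/d\tau=e^{-\theta}\Gamma$ along a Rindler worldline. Therefore, whenever $\Gamma_r\ne0$,
\begin{equation}
1+z_R=e^{\theta_r-\theta_e}\,\frac{\Gamma_e}{\Gamma_r}.
\label{endpoint}
\end{equation}
The first factor is the ordinary Doppler factor between the emitter at emission and the receiver at reception. The second contains only local measurements at the two ends.

It remains to find $\theta_r-\theta_e$. Let $T_\parallel^{\mu\nu}$ be the constant energy-momentum tensor of the purely vertical field with the same $B_z$ and $D_z$. The conserved current of energy minus vertical momentum, measured from this reference, is
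\begin{equation}
J^\mu=(T^{\mu t}-T^{\mu z})-(T_\parallel^{\mu t}-T_\parallel^{\mu z}).
\end{equation}
From (\ref{Thetanull}) we get $J^t=2K(M-1+Mp_+)$ and $J^z=2K(M-1-Mp_+)$. Comparison with (\ref{forms}) gives
\begin{equation}
J^t\,dz-J^z\,dt=2K\,(dx^--dU^-).
\end{equation}
We integrate this along the front, where $dU^-=0$ and $dx^-=p_+dx^+$:
\begin{equation}
Q\equiv\int_e^r\left(J^t\,dz-J^z\,dt\right)=2K\,(x_r^--x_e^-)=2K\int_e^rp_+\,dx^+\ \ge0 .
\label{Q}
\end{equation}
Thus $Q$ is the energy minus vertical momentum, per unit area, crossed by the front. In the rest frame of the emitter at emission its value is $Q_e=e^{\theta_e}Q$. With $x^-=-\rho e^{-\theta}$, Eq.~(\ref{Q}) becomes $\rho_re^{\theta_e-\theta_r}=\rho_e-Q_e/2K$. Substituting in (\ref{endpoint}) we arrive at the announced law,
\begin{equation}
\boxed{\;1+z_R=\Lambda\;\frac{\Gamma_e}{\Gamma_r}\;\frac{1}{1-a_eQ_e/2K}\;}
\label{law}
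\end{equation}
No expansion in the field strength, the amplitude or the elapsed time has been made. In the limit $b\to\infty$ we have $\Gamma\to1$ and $K\to\infty$, and the vacuum value $\Lambda$ is recovered.

For descending light the same steps apply to $U^+$. One exchanges $v_\up$ and $v_\dn$, uses energy plus vertical momentum, and changes the minus sign in the last denominator to a plus sign.

\subsection{Uniform background}

For a weak pulse in a uniform background with arbitrary $\vec E$ and $\vec B$, the quantity $p_+$ is a constant given by (\ref{pM}). If $\vec E_\perp+\hat z\times\vec B=0$ it vanishes, and $1+z_R=\Lambda$ at all times, however strong the field.

Otherwise we put $p_+=e^{-2\chi}$, so that
\begin{equation}
v_\up=\Th(\chi-aT).
\end{equation}
An ascending front has constant $x^--p_+x^+=-2e^{-\chi}\rho\Ch(\chi-\theta)$. In the Rindler frame it rises until $\theta=\chi$ and then falls back, like a projectile. Take $\Lambda>1$. The front passes the height of the receiver if and only if
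\begin{equation}
\theta_e<\theta_*\equiv\chi-\ArcCh\Lambda ,
\label{cutoff}
\end{equation}
and then it does so twice, at $\theta_r=\chi\mp\ArcCh[\Ch(\chi-\theta_e)/\Lambda]$. As $M$ is constant, Eq.~(\ref{endpoint}) gives $1+z_R=\Sh(\chi-\theta_e)/\Sh(\chi-\theta_r)$, that is,
\begin{equation}
1+z_R=\pm\frac{\Lambda\,v_e}{\sqrt{1-\Lambda^2(1-v_e^2)}},\qquad v_e=\Th(\chi-\theta_e).
\label{uniform}
\end{equation}

The upper sign refers to the first arrival. Its redshift exceeds the vacuum value at every field strength, and it diverges as $\theta_e\to\theta_*$. The second arrival occurs when the receiver overtakes the pulses, which are then seen in reversed order. Ascending pulses emitted after $\theta_*$ never arrive.

Expanding (\ref{uniform}) in $\delta=1-v_e^2$ gives $1+z_R=\Lambda[1+(\Lambda^2-1)\delta/2+\dots]$. For weak fields $p_+\approx|f_+|^2/b^2$, and so
\begin{equation}
1+z_R\approx\Lambda\left[1+\frac{\Lambda^2-1}{2}\,\frac{|\vec E_\perp+\hat z\times\vec B|^2}{b^2}\,e^{2\theta_e}\right].
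\end{equation}
For $\vec E=0$ and $\theta_e=0$ this is the result (\ref{GBresult}) of \cite{GB}. The series converges for $\delta<\Lambda^{-2}$, and its radius of convergence is reached at $\theta_*$. This time grows only logarithmically as the field is reduced, since $\chi\approx\ln(b/|f_+|)$. For $b=10^{20}$ V/m and a horizontal field of one tesla, $\chi\approx27$.

In a uniform background the restriction to vertical propagation can also be removed. A plane wave with constant $(\omega,\vec k)$ has measured components $\tilde\omega=\omega\Ch\theta-k_z\Sh\theta$ and $\tilde k_z=k_z\Ch\theta-\omega\Sh\theta$, and $\omega t-k_zz=-\rho\tilde k_z$. When the same front passes two observers on one vertical line, both $\rho\tilde k_z$ and $\tilde\omega^2-\tilde k_z^2$ have equal values at the two events. Hence
\begin{equation}
\frac{1}{(1+z_R)^2}=1-\left(1-\frac1{\Lambda^2}\right)\frac{n_z^2}{v_{\rm ph}^2(\vec n)},
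\label{oblique}
\end{equation}
where $\vec n$ and $v_{\rm ph}$ are measured at emission. For $\vec n=\hat z$ this is Eq.~(\ref{uniform}). The derivation of (\ref{oblique}) does not use the Lagrangian. It therefore holds as well for each polarization in the Euler-Heisenberg and ModMax theories considered in \cite{Comparative}, with the corresponding phase velocity.

\subsection{A layer of field between the observers}

Suppose that $f_+$ vanishes at the events of emission and reception, and is arbitrary in between. Then $\Gamma_e=\Gamma_r=1$ for any amplitude of the pulse, and
\begin{equation}
1+z_R=\frac{\Lambda}{1-a_eQ_e/2K}\ \ge\ \Lambda .
\label{layer}
\end{equation}
The profile, spectrum and polarization of the layer enter only through $Q_e$. For a descending wave packet with energy $\mathcal E$ per unit area in the frame of the emitter, and no vertical field, $Q_e=2\mathcal E$ and
\begin{equation}
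1+z_R=\frac{\Lambda}{1-a_e\mathcal E/b^2}.
\end{equation}
If $a_eQ_e\ge2K$, Eq.~(\ref{Q}) shows that the pulse leaves the layer at $x^-\ge0$. It has been delayed past the Rindler horizon, and no Rindler observer receives it afterwards.

The inequality in (\ref{layer}) can fail if the emitter is inside the layer. Any $f_+(x^+)$ with $f_-=0$ solves the field equations. Choose one with $\tilde p_+=p_0<1$ at emission that drops to zero just afterwards. As the remaining thickness of the layer tends to zero, Eq.~(\ref{law}) for a weak pulse tends to $\Lambda(1-p_0)$. For $p_0>1-1/\Lambda$, light that climbs in the gravitational field is then blueshifted.

\subsection{Stationary background}

In the backgrounds of Section \ref{sec:stationary}, a translation in $T$ maps light rays to light rays. Successive weak pulses that follow the same path, vertical or not, therefore take the same Rindler time, and
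\begin{equation}
1+z_R=\Lambda
\end{equation}
exactly. The two BI factors in (\ref{law}) must cancel. This can be verified for the field (\ref{inflow}), where $\Gamma=1-\ell^2/\rho^2$ and Eq.~(\ref{Uinflow}) gives
\begin{equation}
e^{\theta_r-\theta_e}=\frac{\rho_r-\ell^2/\rho_r}{\rho_e-\ell^2/\rho_e}=\Lambda\,\frac{\Gamma_r}{\Gamma_e}.
\end{equation}
As the emitter is placed closer to the optical horizon, the travel time diverges while $1+z_R$ tends to the finite value $\rho_r/\ell$. We conclude that the BI term in (\ref{GBresult}) comes from the time dependence of the background in the frame of the observers. A steady BI field delays the light but leaves its gravitational redshift unchanged.

\section{Conclusions}
\label{sec:concl}

We have obtained the exact redshift between two Rindler observers in any plane-symmetric BI field, Eq.~(\ref{law}). Besides the two accelerations and the vertical field, it involves only the velocities of light at the two ends and the flux of one conserved current through the front. The formula exists because the BI optical metric is proportional to a conserved tensor whose determinant in the $(t,z)$ plane is constant. The conservation laws then give the phase of the wave directly.

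For a background that is uniform in the laboratory, the first order result of \cite{GB} is the beginning of a series whose sum is Eq.~(\ref{uniform}). The sum shows effects that are absent at every finite order: each pulse is received twice, and there is a last pulse, emitted at a finite time, that can be received at all. A layer of field between the observers increases the redshift by an amount fixed by its energy and momentum, and above a sharp threshold it pushes the light behind the Rindler horizon.

For backgrounds that are stationary in the Rindler frame the redshift is purely gravitational, and the nonlinearity appears in the causal structure. A background containing both waves, such as a static horizontal magnetic field, ends at a visible singular plane. A steady descending wave is regular and produces an optical horizon above the Rindler horizon, with the same surface gravity.

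Our treatment is classical and neglects the gravitational field of the background. Eq.~(\ref{law}) and the classification of Section \ref{sec:stationary} rely on plane symmetry. We have not determined whether the equality $\kappa=a$ persists without that symmetry, nor computed the quantum radiation of the optical horizon.

\end{document}
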